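\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cyc}{\operatorname{cyc}}


\begin{document}
\title[Hook Lengths and Character Bounds]{Ratios and Norms of Symmetric Group Characters: A Hook Length Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lifshitz and Marmor used hypercontractivity for global functions to bound the $L^q$-norms of the irreducible characters of $S_n$, and deduced a bound on the character ratios of permutations with few cycles. We give a short elementary proof of both theorems. To each character we attach a product of linear factors, one for every box below the first row of its diagram. Evaluated at one point, this product bounds the character value from above. Evaluated at another, it bounds the dimension from below. The bound on character ratios follows by comparing the two evaluations factor by factor, and the bound on norms follows from a moment estimate for the number of short cycles. We rely only on the hook length formula and the Murnaghan--Nakayama rule. The norm bound comes out in a sharper form, which matches the lower bound of Lifshitz and Marmor.
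\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the character bounds of Lifshitz and Marmor~\cite{LM}. Estimates for the ratios $\frac{\chi(\sigma)}{\chi(1)}$ have been a basic tool for studying random walks on $S_n$ since the work of Diaconis and Shahshahani~\cite{DS}. Estimates that hold for all irreducible characters at once were found by Roichman~\cite{R96}, by M\"uller and Schlage-Puchta~\cite{MSP}, and by Larsen and Shalev~\cite{LS}. The main result of~\cite{LM} is such an estimate in terms of the number of cycles of $\sigma$. It is derived there from a second central theorem, on the $L^q$-norms of characters. We prove both at full strength (Theorems~\ref{thm:few cycles} and~\ref{thm:norms} below).

Throughout, characters are irreducible and logarithms are natural. We write $\cyc(\sigma)$ for the number of cycles of $\sigma$, fixed points included.

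\subsection{Character ratios of permutations with few cycles}

Larsen and Shalev~\cite[Theorem 1.4]{LS} proved that $|\chi(\sigma)|\le\chi(1)^{\alpha+o(1)}$ whenever $\cyc(\sigma)\le n^\alpha$. Lifshitz and Marmor obtained a version with no error term in the exponent.

\begin{thm}[{\cite[Theorem 1.8]{LM}}]\label{thm:LM few cycles}
For suitable absolute constants $c,C>0$, if $\frac{1}{c\log n}<\alpha<1-\frac{C\log\log n}{\log n}$ and $\sigma\in S_n$ satisfies $\cyc(\sigma)\le c\alpha n^\alpha$, then every character $\chi$ of $S_n$ satisfies $\bigl|\frac{\chi(\sigma)}{\chi(1)}\bigr|\le\chi(1)^{\alpha-1}$.
\end{thm}

A second proof is due to Teyssier and Th\'evenin~\cite[Theorem 1.7]{TT}, who showed more generally that
\[
|\chi(\sigma)|\le\chi(1)^{\frac{\log\cyc(\sigma)+O(1)}{\log n}}.
\]
Thus neither the factor $\alpha$ in the hypothesis nor the restriction on the range of $\alpha$ is needed. Our argument gives this stronger form directly, with an explicit constant that we have not optimized.

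\begin{thm}\label{thm:few cycles}
Let $\alpha\in(0,1]$, and let $\sigma\in S_n$ satisfy $\cyc(\sigma)\le n^\alpha/1000$. Then every character $\chi$ of $S_n$ satisfies
\[
\left|\frac{\chi(\sigma)}{\chi(1)}\right|\le\chi(1)^{\alpha-1}.
\]
\end{thm}

\subsection{Norms of characters}

We write $\|f\|_q=\EE[|f(\sigma)|^q]^{1/q}$, where $\sigma$ is uniform in $S_n$. For a partition $\lambda\vdash n$ with conjugate $\lambda'$, the \emph{level} of the character $\chi_\lambda$ is $n-\max(\lambda_1,\lambda_1')$. The applications in~\cite{LM} to mixing times, product mixing and Kronecker coefficients all rest on the following theorem.

\begin{thm}[{\cite[Theorem 1.13]{LM}}]\label{thm:LM norms}
For a suitable absolute constant $C>0$, every character $\chi$ of $S_n$ of level $d\ge1$ and every real $q\ge2$ satisfy
\[
\|\chi\|_q\le\left(\frac{Cq}{\log q}\right)^d\left(\frac{d^d\chi(1)}{n^d}\right)^{1-2/q}.
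\]
\end{thm}

We know of no earlier proof besides the original one. We prove the following refinement.

\begin{thm}\label{thm:norms}
For a suitable absolute constant $C>0$, every character $\chi$ of $S_n$ of level $d\ge1$ and every real $q\ge2$ satisfy
\[
\|\chi\|_q\le C^d\left(1+\frac{q}{\log(qd)}\right)^d\left(\frac{d^d\chi(1)}{n^d}\right)^{1-2/q}.
\]
\end{thm}

This contains Theorem~\ref{thm:LM norms}, because $1+\frac{q}{\log(qd)}\le\frac{2q}{\log q}$. It also closes a gap between the upper and lower bounds of~\cite{LM}. By~\cite[Theorem 1.14]{LM}, for an absolute constant $c>0$ and all $d<\min(e^{cq},\frac{n}{q+1})$ one has
\[
\|\chi\|_q\ge\left(\frac{cq}{\log(qd)}\right)^d\left(\frac{d^d\chi(1)}{n^d}\right)^{1-2/q}.
\]
In that range $\frac{q}{\log(qd)}\ge\frac1{1+c}$, so Theorem~\ref{thm:norms} is sharp there up to the value of $C$.

\subsection{Methods: One polynomial evaluated at two points}

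Passing from $\lambda$ to $\lambda'$ multiplies $\chi_\lambda$ by the sign character, which affects none of our statements. We therefore assume from now on that $\lambda_1\ge\lambda_1'$, so that the level is $d=n-\lambda_1$.

We identify $\lambda$ with its Young diagram, and write $\tilde\lambda$ for the set of $d$ boxes below the first row. The \emph{hook} of a box $u$ consists of $u$, the boxes to its right in the same row, and the boxes below it in the same column. Its size is the \emph{hook length} $h(u)$. Define
\[
P_\lambda(x)=\prod_{u\in\tilde\lambda}\left(1+\frac{x}{h(u)}\right),
\]
and let $k_d(\sigma)$ be the number of cycles of $\sigma$ of length at most $d$. Both theorems come from the following pair of inequalities.

\begin{proposition}\label{prop:two points}
Let $\lambda\vdash n$ satisfy $\lambda_1\ge\lambda_1'$, and let $d=n-\lambda_1$.
\begin{enumerate}
\item For every $\sigma\in S_n$ we have $|\chi_\lambda(\sigma)|\le P_\lambda(6k_d(\sigma))$.
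\item If $n\ge1000$, then $\chi_\lambda(1)\ge P_\lambda(n/15)$.
\end{enumerate}
\end{proposition}

Since the same polynomial appears in both parts, Theorem~\ref{thm:few cycles} reduces to an inequality for a single box. That inequality is the concavity of $x\mapsto x^\alpha$.

\subsubsection*{The example of two rows}
For $\lambda=(n-d,d)$ the hook lengths in $\tilde\lambda$ are $1,\dots,d$, and $P_\lambda(x)=\binom{x+d}{d}$. When $d=1$ and $\sigma$ has $k$ fixed points, the two parts of the proposition read $|k-1|\le1+6k$ and $n-1\ge1+n/15$.

\subsubsection*{Comparison with the earlier proofs}
In~\cite{LM}, one first shows that characters are global functions. Theorem~\ref{thm:LM norms} then follows from the hypercontractive inequality of Keevash and Lifshitz~\cite{KL}, which in turn builds on that of Keller, Lifshitz and Marcus~\cite{KLM}. Theorem~\ref{thm:LM few cycles} is deduced by treating three ranges of the level separately.

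The proof in~\cite{TT} uses two quantities introduced in~\cite{LS}, the virtual degree $D(\lambda)$ and the orbit growth exponent $E(\sigma)$. It combines the inductive bound $|\chi_\lambda(\sigma)|\le D(\lambda)^{E(\sigma)}$ of Larsen and Shalev, an estimate for $E(\sigma)$ in terms of $\cyc(\sigma)$, and the inequality $D(\lambda)\le\chi_\lambda(1)^{1+C/\log n}$, which is the main theorem of~\cite{TT}.

The proof below needs none of these results. Each part of Proposition~\ref{prop:two points} is a direct estimate of a textbook formula. The longer routes do have other merits: that of~\cite{TT} is sensitive to finer features of the cycle type, and that of~\cite{LM} avoids the Murnaghan--Nakayama rule with a view to other groups.

\subsubsection*{Ideas taken from earlier work}
The closest precursor of our counting argument is the work of M\"uller and Schlage-Puchta. They locate a rim hook by the row or column in which it ends~\cite[Lemma 5]{MSP}, and they sort the terms of the Murnaghan--Nakayama rule by the set of cycles removed below the first row~\cite[Lemma 6]{MSP}. Up to the constant, our Lemma~\ref{lem:ratio} can also be extracted from~\cite[Lemmas 7 and 8]{MSP}. Cutting a diagram into pieces of rows and columns is central to both~\cite{LS} and~\cite{TT}. What we add is to record the set of cycles for every piece, with the pieces chosen greedily so that their lengths control the hook lengths. The count then takes the same form as the hook length formula.

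The treatment of diagrams with no long row or column in part (2) is standard (see, e.g.,~\cite{R15}), as are the factorial moments of cycle counts in Lemma~\ref{lem:moments}. The passage from a norm to a pointwise bound in Corollary~\ref{cor:density} is taken from~\cite{LM}.

\subsection*{Structure of the paper}
Section~\ref{sec:two points} proves Proposition~\ref{prop:two points}, and Section~\ref{sec:ratios} deduces Theorem~\ref{thm:few cycles}. Section~\ref{sec:norms} proves Theorem~\ref{thm:norms}, and ends by recovering the bound of~\cite{LM} on character ratios of large conjugacy classes.

\section{Values and dimensions of characters}\label{sec:two points}

In this section we prove the two parts of Proposition~\ref{prop:two points}, each from one classical formula. We write $H_a=1+\frac12+\dots+\frac1a$.

\subsection{An upper bound on character values}

Let $u$ be a box of a Young diagram $\nu$. The \emph{rim hook} $R_\nu(u)$ is the connected strip along the boundary of $\nu$ that runs from the last box in the row of $u$ to the last box in the column of $u$, both included. Its size is the hook length of $u$ in $\nu$, and deleting it leaves a Young diagram. The Murnaghan--Nakayama rule~\cite[2.4.7]{JK} states that if $\tau$ is obtained from $\sigma$ by deleting a cycle of length $r$, then
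\begin{equation}\label{eq:MN}
\chi_\nu(\sigma)=\sum_u\pm\,\chi_{\nu\setminus R_\nu(u)}(\tau),
\end{equation}
where $u$ ranges over the boxes of hook length $r$ in $\nu$, and $\chi_\emptyset=1$. The signs will play no role.

\begin{proof}[Proof of Proposition~\ref{prop:two points}(1)]
We first cut $\lambda$ into \emph{lines} $L_0,L_1,\dots$. Let $L_0$ be the first row. Once $L_0,\dots,L_{i-1}$ are removed, the remaining boxes form a translated Young diagram. If it is nonempty, let $L_i$ be the longer of its first row and its first column, with ties broken arbitrarily, and put $a_i=|L_i|$. This remaining diagram fits in an $a_i\times a_i$ square and contains the hook of each of its boxes. Hence
\begin{equation}\label{eq:lines}
h(u)\le2a_i\qquad\text{for all }i\ge1\text{ and }u\in L_i.
\end{equation}

Let $r_1,\dots,r_\ell$ be the cycle lengths of $\sigma$ in some fixed order, and put $k=k_d(\sigma)$. Iterating~\eqref{eq:MN} shows that $|\chi_\lambda(\sigma)|$ is at most the number of ways to run the following process. Start from $\lambda$, and at step $t=1,\dots,\ell$ choose a box $u_t$ of hook length $r_t$ in the current diagram and delete its rim hook. For each run, record the sets
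\[
T_i=\{t:u_t\in L_i\}\qquad(i\ge1).
\]
They have three properties.
\begin{itemize}
\item \emph{The sets $T_i$ determine the run.} They tell us which line contains $u_t$, this line being $L_0$ if $t$ lies in none of them. Hook lengths in the current diagram strictly decrease along each row and each column, so the line offers at most one choice of $u_t$.
\item \emph{Each $T_i$ is contained in the $k$-element set $\{t:r_t\le d\}$.} Indeed, for $t\in T_i$ the hook of $u_t$ lies inside $\tilde\lambda$.
\item \emph{We have $|T_i|\le a_i$.} Step $t$ deletes the last remaining box in the row of $u_t$ and the last remaining box in its column. The line $L_i$ extends to the end of a row or a column of $\lambda$, so for $t\in T_i$ at least one of these boxes belongs to $L_i$.
\end{itemize}
Consequently,
\[
|\chi_\lambda(\sigma)|\le\prod_{i\ge1}\ \sum_{j=0}^{a_i}\binom kj.
\]
For $1\le j\le a$, the standard bounds $\binom kj\le(ek/j)^j$ and $(a/j)^j\le\binom aj$ give $\binom kj\le\binom aj(ek/a)^j$. By the binomial theorem and~\eqref{eq:lines},
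\[
|\chi_\lambda(\sigma)|\le\prod_{i\ge1}\left(1+\frac{ek}{a_i}\right)^{a_i}
\le\prod_{i\ge1}\prod_{u\in L_i}\left(1+\frac{2ek}{h(u)}\right)\le P_\lambda(6k).\qedhere
\]
\end{proof}

\subsection{A lower bound on dimensions}

The dimension $\chi_\lambda(1)$ is the number of standard Young tableaux of shape $\lambda$. The hook length formula~\cite{FRT} states that it equals $n!/\prod_{u\in\lambda}h(u)$.

\begin{proof}[Proof of Proposition~\ref{prop:two points}(2)]
Put $m=n/15$ and $a=\lambda_1$, and let $L_0$ again be the first row. By the hook length formula, we must show that
\begin{equation}\label{eq:goal}
\prod_{u\in L_0}h(u)\cdot\prod_{u\in\tilde\lambda}\bigl(h(u)+m\bigr)\le n!.
\end{equation}
Since $\lambda_1'\le a$, all hook lengths are at most $2a$. If $a\le2m$, then each of the $n$ factors in~\eqref{eq:goal} is at most $5m=n/3$, and we are done because $(n/3)^n\le n!$. So assume that $a>2m$.

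List the boxes of $\tilde\lambda$ row by row from the bottom up, reading each row from right to left. The hook of the $t$th box lies among the first $t$ boxes, so its length is at most $t$. For $t\le d$ we have $a+t\le n$, and so
\[
\frac{m+t}{a+t}=1-\frac{a-m}{a+t}\le1-\frac mn\le e^{-1/15}.
\]
Therefore
\begin{equation}\label{eq:lower rows}
\prod_{u\in\tilde\lambda}\bigl(h(u)+m\bigr)\le\prod_{t=1}^d(m+t)\le e^{-d/15}\,\frac{n!}{a!}.
\end{equation}

The $j$th box of $L_0$, counted from the right, has hook length $j+b_j$, where $b_j$ is the number of boxes below it. The sequence $b_j$ is nondecreasing with sum $d$, while $1/j$ is decreasing. Chebyshev's sum inequality thus gives $\sum_jb_j/j\le dH_a/a$. As $a>2m>100$, we have $H_a/a\le H_{100}/100<6/100<1/15$. Hence
\begin{equation}\label{eq:first row}
\prod_{u\in L_0}h(u)=a!\prod_{j=1}^a\left(1+\frac{b_j}{j}\right)\le e^{d/15}\,a!.
\end{equation}
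The product of~\eqref{eq:lower rows} and~\eqref{eq:first row} is~\eqref{eq:goal}.
\end{proof}

\section{Character ratios}\label{sec:ratios}

In this section we compare the two parts of Proposition~\ref{prop:two points} one box at a time.

\begin{proof}[Proof of Theorem~\ref{thm:few cycles}]
Write $\chi=\chi_\lambda$, $\ell=\cyc(\sigma)$ and $m=n/15$. Since $\ell\ge1$, the hypothesis implies that $n\ge1000$ and that
\[
1+6\ell\le7\ell\le\frac{n^\alpha}{15}\le(1+m)^\alpha.
\]
So the inequality $1+6\ell x\le(1+mx)^\alpha$ holds at $x=0$ and at $x=1$. Its left side is linear and its right side is concave, so it holds for all $x\in[0,1]$. Take $x=1/h(u)$ and multiply over $u\in\tilde\lambda$. Together with Proposition~\ref{prop:two points} and $k_d(\sigma)\le\ell$, this gives
\[
|\chi(\sigma)|\le P_\lambda(6\ell)\le P_\lambda(m)^\alpha\le\chi(1)^\alpha.\qedhere
\]
\end{proof}

Dividing one part of the proposition by the other gives a bound in terms of the level, which is all that the next section requires.

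\begin{lem}\label{lem:ratio}
Every character $\chi$ of $S_n$ of level $d\ge1$ and every $\sigma\in S_n$ satisfy
\[
\left|\frac{\chi(\sigma)}{\chi(1)}\right|\le\left(\frac{1000\,(d+k_d(\sigma))}{n}\right)^d.
\]
\end{lem}

\begin{proof}
For $n<1000$ the right side exceeds $1$. For $n\ge1000$, write $\chi=\chi_\lambda$. Proposition~\ref{prop:two points} and the bound $h(u)\le d$ for $u\in\tilde\lambda$ give
\[
\left|\frac{\chi(\sigma)}{\chi(1)}\right|\le\prod_{u\in\tilde\lambda}\frac{h(u)+6k_d(\sigma)}{h(u)+n/15}\le\left(\frac{15\,(d+6k_d(\sigma))}{n}\right)^d.\qedhere
\]
\end{proof}

\section{Character norms}\label{sec:norms}

In this section we prove Theorem~\ref{thm:norms}. We first bound the moments of $k_d$. By Lemma~\ref{lem:ratio}, this bounds $\|\chi\|_p$ with exponent $1$ on the factor $d^d\chi(1)/n^d$. Interpolating with $\|\chi\|_2=1$ then lowers the exponent to $1-2/q$.

\subsection{Moments of the number of short cycles}

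\begin{lem}\label{lem:moments}
For every integer $d\ge1$ and every real $s\ge2d$ we have $\|k_d\|_s\le\frac{2s}{\log s}$.
\end{lem}

\begin{proof}
Fix lengths $j_1,\dots,j_r$ with sum $J$. If $J\le n$, there are $\frac{n!}{(n-J)!\,j_1\cdots j_r}$ ordered tuples of disjoint cycles with these lengths, and each occurs in a uniform permutation with probability $\frac{(n-J)!}{n!}$. If $J>n$ there are none. Summing over $j_1,\dots,j_r\le d$ gives $\EE\binom{k_d}{r}\le H_d^r/r!$. By Cauchy--Schwarz and $\sum_jj^{-2}<2$, we have $H_d\le\sqrt{2d}\le\sqrt s$. Hence
\[
\EE\bigl[s^{k_d/2}\bigr]\le\EE\bigl[(1+\sqrt s)^{k_d}\bigr]=\sum_{r\ge0}s^{r/2}\,\EE\binom{k_d}{r}\le e^{\sqrt sH_d}\le e^s.
\]
Put $Y=\frac{\log s}{2s}k_d$. Since $0\le Y\le e^{Y-1}$, we get $\EE[Y^s]\le e^{-s}\,\EE[s^{k_d/2}]\le1$.
\end{proof}

\subsection{Deducing the norm bound}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
As $\|\chi\|_2=1$, we may assume that $q>2$. Put
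\[
\gamma=\frac{d^d\chi(1)}{n^d},\qquad p=q+\log d,\qquad B=3000\left(1+\frac{q}{\log(qd)}\right).
\]
Lemma~\ref{lem:ratio} says that $|\chi|\le1000^d\gamma\,(1+k_d/d)^d$ pointwise. By the triangle inequality and Lemma~\ref{lem:moments} with $s=pd$,
\[
\|\chi\|_p\le1000^d\gamma\left\|1+\frac{k_d}{d}\right\|_{pd}^d\le1000^d\gamma\left(1+\frac{2p}{\log(pd)}\right)^d\le B^d\gamma,
\]
where the last step uses $\frac{p}{\log(pd)}\le\frac{q}{\log(qd)}+1$.

Define $\theta\in(0,1]$ by $\frac1q=\frac{1-\theta}{2}+\frac\theta p$, so that $\theta=1-\frac2q+\frac{2\theta}{p}$. H\"older's inequality gives
\[
\|\chi\|_q\le\|\chi\|_2^{1-\theta}\|\chi\|_p^\theta\le B^d\,\gamma^{1-2/q}\,\gamma^{2\theta/p}.
\]
A standard Young tableau is determined by its $d$ entries below the first row, so $\chi(1)\le n^d$. Thus $\gamma\le d^d\le e^{pd}$, and $\gamma^{2\theta/p}\le e^{2d}$. This proves the theorem with $C=3000e^2$.
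\end{proof}

\subsection{Large conjugacy classes}

Lifshitz and Marmor also bound character ratios in terms of the level and the size of the conjugacy class~\cite[Theorem 1.10]{LM}. That result follows from the same two lemmas.

\begin{cor}\label{cor:density}
Let $\alpha\in(0,1)$ and $M=\alpha n^\alpha\log n$. Suppose that the conjugacy class of $\sigma\in S_n$ has at least $e^{-2M}n!$ elements, and that $\chi$ has level $d$ with $1\le d<M$. Then, for an absolute constant $C$,
\[
\left|\frac{\chi(\sigma)}{\chi(1)}\right|\le\left(\frac{C(d+n^\alpha)}{n}\right)^d\le\left(\frac{3CM}{n\log(M/d)}\right)^d.
\]
\end{cor}

The right-hand expression is the bound stated in~\cite{LM}.

\begin{proof}
Put $s=2M$ and $y=\alpha\log n$. From $ye^y=M>1$ we get $y>1/2$, and so $\log s\ge y$. Since $k_d$ is constant on the class of $\sigma$, we have $e^{-s}k_d(\sigma)^s\le\|k_d\|_s^s$. Lemma~\ref{lem:moments} now gives $k_d(\sigma)\le2es/\log s\le4en^\alpha$, and the first inequality follows from Lemma~\ref{lem:ratio}. For the second, note that $\log(M/d)\le\min(M/d,2y)$. Hence $d+n^\alpha=d+M/y\le3M/\log(M/d)$.
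\end{proof}

\end{document}
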